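\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\par\bigskip\noindent\refstepcounter{para}\label{#1}{\bf(\thepara)}\qquad}
\newcommand{\pref}[1]{(\ref{#1})}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1:}\ \itshape}{\par\medskip}
\newenvironment{prf}[1][Proof]{\par\noindent{\bf #1:}\ }{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Semisimple Roots of Toric Fano Manifolds\\ with Small Picard Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a toric Fano manifold of dimension $d$ and Picard number $\rho$. Tu
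conjectured that the fan of $X$ is unimodular or has a semisimple Demazure
root. We prove that such a root exists whenever $d>2^{\rho+1}-2\rho-2$. Thus, for
each $\rho$, only finitely many $X$ have a solvable connected automorphism
group, and the conjecture has at most finitely many exceptions; we do not
settle it in full. Moreover, for $d\geq 2^\rho$ we show that the $d+\rho$
invariant prime divisors fall into at most $4d^{1-1/\rho}$ linear equivalence
classes. The exponent is optimal.
\end{abstract}

%
%
\section{Introduction}\label{Int}

\para{Int-1}
Let $X$ be a smooth complex toric Fano variety of dimension $d$. We denote by
$v_1,\dots,v_n\in N$ the primitive generators of the rays of its fan, by $M$ the
lattice dual to $N$, and by $D_1,\dots,D_n$ the invariant prime divisors. The
Picard number of $X$ is $\rho=n-d$. This paper is about the number
\[
k:=\#\big\{[D_1],\dots,[D_n]\big\}
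\]
of different classes which these divisors define in $\Pic X$.

A relation $D_i\sim D_j$ with $i\neq j$ comes from an $m\in M$ that takes the
value $-1$ on $v_i$, the value $1$ on $v_j$, and vanishes on the other
generators. Such an $m$ is called a {\em semisimple root}. By Demazure \cite{De}
and Cox \cite{Cox}, these are the roots of the reductive part of $\Aut^0X$, and
the semisimple rank of this group is $n-k$. In particular, $\Aut^0X$ is solvable
exactly when $k=n$.

The fan is called {\em unimodular} if any $d$ linearly independent vectors among
the $v_i$ form a basis of $N$. Tu \cite{Tu} has proposed the following link
between the two notions.

\begin{stat}{Conjecture}
If the fan of $X$ is not unimodular, then it has a semisimple root.
\end{stat}

\para{Int-2}
The conjecture belongs to the study of the set
\[
E(X):=\big\{m\in M \;\big|\; |\langle m,v_i\rangle|\leq 1
\mbox{ for all } i\big\}.
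\]
Ewald \cite{Ew} asked whether $E(X)$ contains a basis of $M$; see \cite{CPS} for
the history of this problem and for its role in symplectic geometry. Under either
alternative of the conjecture, $E(X)$ contains the primitive direction of an edge
of the anticanonical polytope. Tu \cite{Tu} found such an edge in the case where
the $v_i$ become unimodular after deleting at most two of them. This includes all
$X$ with $\rho\leq 2$.

For $\rho\leq 3$, the smooth projective toric varieties have been classified by
Kleinschmidt \cite{Kl} and Batyrev \cite{Ba}, and the conjecture can be read off
from their lists, cf.\ \pref{Ex-3}. We know of no earlier result that yields a
semisimple root from the values of $d$ and $\rho$ once $\rho\geq 4$.

\para{Int-3}
Our main result does so for every Picard number.

\begin{stat}{Theorem}
Let $X$ be a smooth toric Fano variety of dimension $d$ and Picard number $\rho$.
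\begin{itemize}
\item[(1)] We have $\,k\leq d/2+2^\rho-1$.
\item[(2)] If $d>2^{\rho+1}-2\rho-2$, then the fan of $X$ has a semisimple root.
\item[(3)] If $d\geq 2^\rho$, then $\,k\leq 4\,d^{1-1/\rho}$.
\end{itemize}
\end{stat}

By (2), the conjecture holds for all but finitely many $X$ of any given Picard
number. This falls short of a complete proof: the cases with $\rho\geq 4$ and
$d\leq 2^{\rho+1}-2\rho-2$ are not decided here.

Part (3) says that, for $\rho$ fixed and $d$ large, the semisimple rank of
$\Aut^0X$ is almost as big as $d$. It also provides all but $O(d^{1-1/\rho})$ of
the basis vectors in Ewald's problem (Corollary \pref{Cnt-4}). The exponent
$1-1/\rho$ cannot be lowered, see \pref{Ex-1}. Note that the Fano condition is
essential: the projective bundles $\PP(\CO\oplus L\oplus\dots\oplus L^r)$, with
$L$ ample on the del Pezzo surface of degree six, have $\rho=5$ and $k=n$ for all
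$r\geq 1$.

\para{Int-4}
The proof uses two known facts about smooth fans. Choi and Park \cite{CP}
observed that divisors whose classes agree modulo $2$ play the same combinatorial
role in the fan. They used this to prove Batyrev's conjecture that the number of
primitive collections is bounded in terms of $\rho$. Their argument distributes
the $D_i$ among at most $2^\rho-1$ blocks, but it gives no control over the number
of integral classes within a block. The second fact is that smooth toric varieties
whose polytope is combinatorially a product of simplices are described by
triangular matrices (\cite{Ba}, \cite{Do}, \cite{CMS}). In \S\ref{Pol} we derive
both facts in the form we need.

The new step is the averaging argument of \S\ref{Cnt}. Different classes within
one block force twists in the triangular matrices, and twists increase the
distances of the vertices of the anticanonical polytope from its facets. On the
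other hand, the mean distance of the vertices from any facet is exactly $1$.
Comparing the two statements gives the inequality of Proposition \pref{Cnt-2},
from which everything else follows. Examples are discussed in \S\ref{Ex}.

For the basic notions of toric geometry the reader may consult \cite{CLS}.

%
%
\section{The vertices of the anticanonical polytope}\label{Pol}

\para{Pol-1}
Write $\delta_i:=[D_i]$. There is an exact sequence
\[
0\longrightarrow M\longrightarrow \Z^n
\stackrel{\pi}{\longrightarrow}\Pic X\longrightarrow 0,
\]
where $m\mapsto(\langle m,v_i\rangle)_i$ and $\pi(y)=\sum_i y_i\delta_i$. We regard
$M$ as a sublattice of $\Z^n$. The vector $\one:=(1,\dots,1)$ is mapped to
$-K_X$, and the anticanonical polytope becomes
\[
P=\big\{y\in\R^n_{\geq 0}\;\big|\;\pi(y)=\pi(\one)\big\}.
\]
Its normal fan is the fan of $X$, because $-K_X$ is ample. Let $V\subset\Z^n$ be
the set of vertices of $P$. The smoothness of $X$ has the following consequences
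for each $u\in V$:
\begin{itemize}
\item[(i)]
The set $\supp u:=\{i\mid u_i>0\}$ has $\rho$ elements, and the classes
$\delta_i$ with $i\in\supp u$ form a basis of $\Pic X$. In particular, $u$ is
determined by its support.
\item[(ii)]
The coordinates outside $\supp u$ identify $M$ with $\Z^d$. The standard basis of
$\Z^d$ corresponds to the primitive vectors $e^j(u)\in M$, $j\notin\supp u$,
pointing along the edges that leave $u$.
\item[(iii)]
The edge with direction $e^j(u)$ ends in a vertex $u'$ whose support arises from
$\supp u$ by adding $j$ and removing one index $i$. We have $e^i(u')=-e^j(u)$;
hence the $i$-th coordinate of $e^j(u)$ is $-1$.
\end{itemize}

\para{Pol-2}
The Fano condition will enter through the following property of smooth reflexive
polytopes. It is not new, but the proof takes only a few lines. For earlier uses of
barycenters in the study of roots we refer to Nill \cite{Ni}.

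\begin{stat}{Lemma}
$\;\sum_{u\in V}u=\#V\cdot\one$.
\end{stat}

\begin{prf}
For $u\in V$, the vector $\one-u$ lies in $M$, and all its coordinates outside
$\supp u$ equal $1$. By (ii), this means
\[
\one-u=\sum_{j\notin\supp u}e^j(u).
\]
Now sum over all vertices. Each edge of $P$ occurs twice on the right-hand side,
with opposite directions.
\end{prf}

\para{Pol-3}
{\bf Definition:}
Two indices $i,j\in\{1,\dots,n\}$ belong to the same {\em block} if
$\delta_i-\delta_j\in 2\Pic X$. The {\em type} of a vertex $u$ is the set of blocks
meeting $\supp u$. A set of blocks is called a type if it is the type of some
vertex.

\medskip
Each index lies in the support of some vertex. Thus, by (i), no $\delta_i$ is
divisible by $2$, and there are at most $2^\rho-1$ blocks. Again by (i), the
support of a vertex meets every block at most once, so a type consists of exactly
$\rho$ blocks. The next lemma is essentially the observation of \cite{CP}.

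\begin{stat}{Lemma}
Let $u\in V$ and $i\in\supp u$, and let $j\neq i$ be in the block of $i$. Then
$(\supp u\setminus\{i\})\cup\{j\}$ is the support of a vertex adjacent to $u$.
Moreover, replacing $\delta_i$ by $\delta_j$ does not change the determinant of
the basis of $\Pic X$ attached to $u$.
\end{stat}

\begin{prf}
We have $j\notin\supp u$. Let $u'$ be the second vertex of the edge with direction
$e^j(u)$. Its support contains $j$, so it cannot contain $i$. Hence $i$ is the
index removed in (iii), and the equation $\pi(e^j(u))=0$ reads
\[
\delta_j=\delta_i-\sum_{l\in\supp u\setminus\{i\}}e^j(u)_l\,\delta_l\,.
\]
This gives the second claim.
\end{prf}

Let $\tau=\{S_1,\dots,S_\rho\}$ be a type, and denote by $V_\tau$ the set of
vertices of this type. Applying the lemma repeatedly, we see that taking supports
is a bijection
\[
V_\tau\stackrel{\sim}{\longrightarrow}S_1\times\dots\times S_\rho\,,
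\]
and that all the ordered bases $(\delta_{i_1},\dots,\delta_{i_\rho})$ with
$i_a\in S_a$ have the same determinant.

\para{Pol-4}
We now bring the classes occurring in a type into triangular form. The first part
of the proof is the usual argument for products of simplices, cf.\ \cite{Do} and
\cite{CMS}.

\begin{stat}{Proposition}
Let $\tau$ be a type. Then there are a numbering $S_1,\dots,S_\rho$ of its blocks
and a basis $\eps_1,\dots,\eps_\rho$ of $\Pic X$ such that
\[
\delta_i=\eps_a-\sum_{b>a}c_{ib}\,\eps_b\qquad\mbox{for all } i\in S_a,
\]
where the $c_{ib}$ are non-negative even integers. Moreover, for each pair $a<b$
there is an $i\in S_a$ with $c_{ib}=0$.
\end{stat}

\begin{prf}
Start with any numbering, choose one index in each block, and let
$\eta_1,\dots,\eta_\rho$ be the corresponding classes. They form a basis, and with
respect to it all the bases of \pref{Pol-3} have determinant $1$. In particular,
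for $i\in S_a$, the $\eta_a$-coordinate of $\delta_i$ equals $1$.

For $a\neq b$, we draw an arrow $a\to b$ if some $\delta_i$ with $i\in S_a$ has a
non-zero $\eta_b$-coordinate. We claim that there is no oriented cycle. Otherwise,
take a shortest one, say $a_1\to\dots\to a_r\to a_1$; then there are no further
arrows between its vertices. For each $s$, choose $i_s\in S_{a_s}$ such that the
$\eta_{a_{s+1}}$-coordinate $x_s$ of $\delta_{i_s}$ does not vanish (with
$a_{r+1}:=a_1$). Replacing every $\eta_{a_s}$ by $\delta_{i_s}$, we obtain a basis
of determinant $1+(-1)^{r-1}x_1\cdots x_r\neq 1$, which is impossible.

So we may renumber the blocks such that $a\to b$ implies $a<b$. With
$L_a:=\sum_{b>a}\Z\,\eta_b$, this means that $\delta_i\in\eta_a+L_a$ for
$i\in S_a$. We define $\eps_a\in\eta_a+L_a$ by descending induction. If
$\eps_{a+1},\dots,\eps_\rho$ are already chosen, then they form a basis of $L_a$.
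Write $\delta_i=\eta_a+\sum_{b>a}x_{ib}\,\eps_b$ for $i\in S_a$, and set
\[
\eps_a:=\eta_a+\sum_{b>a}\Big(\max_{j\in S_a}x_{jb}\Big)\eps_b\,,
\qquad
c_{ib}:=\max_{j\in S_a}x_{jb}-x_{ib}\,.
\]
The $c_{ib}$ are non-negative, and for each $b>a$ one of them is zero. They are
even since $\delta_j-\delta_i\in2\Pic X$ for all $i,j\in S_a$.
\end{prf}

\para{Pol-5}
Keeping this notation, we write $-K_X=\sum_b\beta_b\,\eps_b$ with $\beta_b\in\Z$.

\begin{stat}{Lemma}
The vertex $u\in V_\tau$ with support $\{i_1,\dots,i_\rho\}$, $i_a\in S_a$, is
given by the recursion
\[
u_{i_b}=\beta_b+\sum_{a<b}c_{i_ab}\,u_{i_a}\qquad(b=1,\dots,\rho).
\]
In particular, the number $u_{i_b}$ depends on $i_1,\dots,i_{b-1}$ only.
Furthermore, $\beta_b\geq 1$ for all $b$.
\end{stat}

\begin{prf}
The recursion is obtained by comparing the coefficients of $\eps_b$ in
$\sum_a u_{i_a}\delta_{i_a}=-K_X$. For the last claim fix $b$. By Proposition
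\pref{Pol-4} we may choose $i_a\in S_a$ with $c_{i_ab}=0$ for every $a<b$; the other
indices are chosen arbitrarily. According to \pref{Pol-3} there is a vertex $u$
with this support, and $\beta_b=u_{i_b}$ is a positive integer.
\end{prf}

%
%
\section{Counting the divisor classes}\label{Cnt}

\para{Cnt-1}
For each type $\tau$ we fix a numbering and a basis as in Proposition
\pref{Pol-4}. If $S=S_a$ is a block of $\tau$ and $i\in S$, we denote by
$c_i^\tau$ the vector $(c_{ib})_{b>a}$ and by $|c_i^\tau|$ the sum of its entries.
These vectors have at most $\rho-1$ entries, and for $i,j\in S$ we have
$\delta_i=\delta_j$ if and only if $c_i^\tau=c_j^\tau$.

\medskip\noindent
{\bf Definition:}
The {\em twist} of a block $S$ is
\[
w(S):=\min_{\tau\ni S}\,w_\tau(S),
\qquad\mbox{where}\quad
w_\tau(S):=\sum_{i\in S}|c_i^\tau|\,.
\]
Since each block belongs to some type, this is a well-defined non-negative
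integer.

\para{Cnt-2}
The following inequality is the heart of the paper.

\begin{stat}{Proposition}
The twists of all blocks add up to at most $d$.
\end{stat}

\begin{prf}
For $u\in V$ and a block $S$, we write $u(S):=\sum_{i\in S}u_i$ and
$|u|:=\sum_{i=1}^nu_i$. Note that $u(S)=0$ unless $S$ belongs to the type of $u$.
Lemma \pref{Pol-2} gives
\[
\sum_{u\in V}|u|=n\cdot\#V
\qquad\mbox{and}\qquad
\sum_{u\in V}u(S)=\#S\cdot\#V.
\tag{$*$}
\]

First, we consider a single type $\tau=\{S_1,\dots,S_\rho\}$. Let $u\in V_\tau$ have
the support $\{i_1,\dots,i_\rho\}$, so that $u(S_a)=u_{i_a}$. Adding the $\rho$
equations of Lemma \pref{Pol-5} and using $\beta_b\geq1$, we obtain
\[
|u|\;\geq\;\rho+\sum_{a=1}^{\rho}|c^\tau_{i_a}|\;u(S_a).
\]
As $u$ runs through $V_\tau$, the tuple $(i_1,\dots,i_\rho)$ runs through the whole
product $S_1\times\dots\times S_\rho$. The factor $|c^\tau_{i_a}|$ depends on $i_a$
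alone, whereas $u(S_a)$ does not depend on $i_a$. Therefore,
\[
\sum_{u\in V_\tau}|c^\tau_{i_a}|\;u(S_a)
=\frac{w_\tau(S_a)}{\#S_a}\sum_{u\in V_\tau}u(S_a),
\]
and it follows that
\[
\sum_{u\in V_\tau}|u|\;\geq\;\rho\cdot\#V_\tau
+\sum_{S}\frac{w(S)}{\#S}\sum_{u\in V_\tau}u(S).
\]
Here we may let $S$ run through all blocks, since those outside $\tau$ contribute
nothing.

Now we add these inequalities for all types. By $(*)$, the result is
\[
n\cdot\#V\;\geq\;\rho\cdot\#V+\sum_S w(S)\cdot\#V,
\]
that is, $\sum_Sw(S)\leq n-\rho=d$.
\end{prf}

\noindent{\bf Example:}
Let $r\geq 2$ be even, and let $X=\PP(\CO\oplus\CO(r))$ over $\PP^r$. In a suitable
basis, the classes $\delta_i$ are $\eps_1$, $\eps_1-r\eps_2$, and $r+1$ copies of
$\eps_2$. There are two blocks, with twists $r$ and $0$, and $d=r+1$.

\para{Cnt-3}
It remains to observe that a block containing many different classes has a large
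twist.

\begin{stat}{Proposition}
For every integer $t\geq1$ we have
\[
k\;\leq\;(2^\rho-1)\,t^{\rho-1}+\frac{d}{2t}\,.
\]
\end{stat}

\begin{prf}
Let $k(S)$ be the number of different classes $\delta_i$ with $i$ in the block $S$;
then $k=\sum_Sk(S)$. Choose a type $\tau\ni S$ with $w_\tau(S)=w(S)$. By
\pref{Cnt-1}, the vectors $c^\tau_i$ with $i\in S$ take exactly $k(S)$ values. If
$|c^\tau_i|<2t$, then all entries of $c^\tau_i$ lie in $\{0,2,\dots,2t-2\}$, which
leaves at most $t^{\rho-1}$ possibilities. Each of the other values contributes at
least $2t$ to $w_\tau(S)$. Thus,
\[
k(S)\leq t^{\rho-1}+\frac{w(S)}{2t}\,.
\]
Summing over the at most $2^\rho-1$ blocks, we conclude by Proposition
\pref{Cnt-2}.
\end{prf}

\begin{prf}[Proof of Theorem \pref{Int-3}]
Part (1) is the case $t=1$. If there is no semisimple root, then $k=d+\rho$, and
(1) turns into $d\leq 2^{\rho+1}-2\rho-2$. This proves (2).

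For (3), let $t$ be the integral part of $\frac12 d^{1/\rho}$. Since
$d\geq2^\rho$, we have $t\geq 1$ and
$\frac14d^{1/\rho}\leq t\leq\frac12d^{1/\rho}$. Hence each of the two summands in the
proposition is at most $2d^{1-1/\rho}$.
\end{prf}

\para{Cnt-4}
We collect the consequences announced in the introduction.

\begin{stat}{Corollary}
\begin{itemize}
\item[(1)]
For each $\rho$, only finitely many smooth toric Fano varieties of Picard number
$\rho$ have a solvable connected automorphism group.
\item[(2)]
Let $d\geq 2^\rho$, and put $s:=d+\rho-4d^{1-1/\rho}$. Then the semisimple rank of
$\Aut^0X$ is at least $s$. Moreover, $M$ has a basis in which at least $s$ vectors
are edge directions of $P$ belonging to $E(X)$.
\end{itemize}
\end{stat}

\begin{prf}
(1) By Theorem \pref{Int-3}, the dimension of these varieties is bounded. In each
dimension there are only finitely many smooth toric Fano varieties (\cite{VK}).

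(2) The semisimple rank is $n-k\geq s$. Denote by $f_1,\dots,f_n$ the standard
basis of $\Z^n$. For each of the $k$ classes, choose one index $i$ representing it,
and take the vectors $f_j-f_i$ for all $j\neq i$ with $\delta_j=\delta_i$. This
gives $n-k$ elements of $E(X)$. Together with the $k$ chosen $f_i$, they form a
basis of $\Z^n$. Hence they span a saturated sublattice of $M$ and extend to a
basis of $M$. Finally, let $u$ be any vertex with $i\in\supp u$. Then
$j\notin\supp u$, and $f_j-f_i=e^j(u)$ by \pref{Pol-1}(ii).
\end{prf}

%
%
\section{Examples and the remaining range}\label{Ex}

\para{Ex-1}
We begin by showing that the exponent in Theorem \pref{Int-3}(3) is the right one.

\begin{stat}{Proposition}
For each $\rho\geq2$, there are smooth toric Fano varieties of Picard number $\rho$
and arbitrarily large dimension $d$ with $\,k\geq(2d/\rho)^{1-1/\rho}$.
\end{stat}

\begin{prf}
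For $t\geq1$, let $C$ be the set of all vectors $c=(c_2,\dots,c_\rho)$ with entries
in $\{0,\dots,t\}$. Put $p:=\#C=(t+1)^{\rho-1}$ and $q:=1+tp/2$; thus
$\sum_{c\in C}c_b=q-1$ for every $b$. We consider the polytope in the non-negative
variables $y_c$ ($c\in C$) and $z_{bl}$ ($2\leq b\leq\rho$, $1\leq l\leq q$) given by
\[
\sum_{c\in C}y_c=p,
\qquad
\sum_{l=1}^{q}z_{bl}=1+\sum_{c\in C}c_b\,y_c\quad(b=2,\dots,\rho).
\]
All right-hand sides are positive, and a vertex has at most $\rho$ non-zero
coordinates. So each vertex has exactly one non-zero $y_c$ and, for every $b$,
exactly one non-zero $z_{bl}$; conversely, each such choice gives a vertex. The
corresponding columns form a triangular matrix with diagonal entries $1$.
Consequently, the polytope is smooth and, since $p,q\geq2$, each variable defines a
facet. As it contains $\one$, it is the anticanonical polytope of a smooth toric
Fano variety of Picard number $\rho$. The $p$ variables $y_c$ have different
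columns; hence $k\geq(t+1)^{\rho-1}$. On the other hand,
\[
d=(p-1)+(\rho-1)\,\frac{tp}{2}\;\leq\;\frac{\rho}{2}\,(t+1)^\rho,
\]
and the claim follows.
\end{prf}

\para{Ex-2}
The threshold in Theorem \pref{Int-3}(2) has to grow at least quadratically in
$\rho$. To see this, we use the following result of Altmann and Hille
(\cite{AH}, Propositions (2.7) and (3.7)). Let $Q$ be a connected quiver without
oriented cycles. Assume that no cut of $Q$ consists of a single arrow and that no cut
has equally many arrows in both directions. Then the moduli space of thin sincere
representations of $Q$ for the canonical weight is a smooth toric Fano variety, and
its rays correspond to the arrows. The map $\pi$ of \pref{Pol-1} is given by the
incidence matrix of $Q$.

\medskip\noindent
{\bf Example:}
For $r\geq2$, let $Q$ have $r$ sources, $r+1$ sinks, and one arrow from each source
to each sink. For a set of $a$ sources and $b$ sinks, the numbers of outgoing and
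incoming arrows differ by $a(r+1)-br$. This vanishes only for the empty set and for
the set of all vertices. Since every arrow lies on a cycle of the underlying graph,
the assumptions are satisfied. There are no parallel arrows, so the classes
$\delta_i$ are pairwise different. We obtain a variety without semisimple roots
having
\[
\rho=2r\qquad\mbox{and}\qquad d=r(r-1)=\frac{\rho(\rho-2)}{4}\,.
\]
Its fan is unimodular, in accordance with the conjecture.

\para{Ex-3}
For $\rho\leq3$, the range left open by our theorem can be treated with the known
classification.

\begin{stat}{Proposition}
If $\rho\leq3$ and the fan of $X$ has no semisimple root, then $X$ is the del Pezzo
surface of degree seven. In particular, the conjecture holds for $\rho\leq3$.
\end{stat}

\begin{prf}
Iterated projective bundles over a projective space have semisimple roots, since
the preimages of two coordinate hyperplanes are linearly equivalent. By \cite{Kl}
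and \cite{Ba}, Theorems 5.7 and 6.6, the only other possibility is the following.
We have $\rho=3$, the generators split into five non-empty sets $\{x_i\}$,
$\{y_i\}$, $\{z_i\}$, $\{t_i\}$, $\{u_i\}$, and the primitive relations are
\[
\begin{array}{c}
\sum x_i+\sum y_i=\sum c_iz_i+\sum(b_i+1)t_i,\qquad
\sum u_i+\sum x_i=\sum c_iz_i+\sum b_it_i,\\[1ex]
\sum y_i+\sum z_i=\sum u_i,\qquad
\sum z_i+\sum t_i=0,\qquad
\sum t_i+\sum u_i=\sum y_i
\end{array}
\]
with integers $b_i,c_i\geq0$. Two divisors are linearly equivalent exactly when
their generators have the same coefficient in each of these relations. Hence there
is only one $x_i$, one $y_i$, and one $u_i$. Since $X$ is Fano, the degree
$2-\sum c_i-\sum(b_i+1)$ of the first relation is positive. So there is only one
$t_i$, and all $b_i$ and $c_i$ vanish. But then there is only one $z_i$, too. We are
left with the fan of the del Pezzo surface of degree seven, which is unimodular.
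\end{prf}

\para{Ex-4}
We do not expect the exponential threshold to be optimal. If the fan is
unimodular, then so is the dual system $\delta_1,\dots,\delta_n$. Different classes
in it are not parallel, because they are primitive and the effective cone contains
no line. By Heller's theorem \cite{He}, a unimodular system of rank $\rho$ has at
most $\rho(\rho+1)/2$ pairwise non-parallel members. The conjecture would therefore
give a semisimple root as soon as $d>\rho(\rho-1)/2$. In view of Example
\pref{Ex-2}, this would be sharp up to a factor of about $2$. The exponential term in
our bound comes solely from the estimate for the number of blocks in \pref{Pol-3}.

%
%
\end{document}
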